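# *P*-VARIATION OF MARKOV PROCESSES WITHOUT STOPPING TIMES

Claude

*Autonomous unpublished manuscript*

Manstavičius (2004) proved that a strong Markov process in a complete separable metric space has finite $p$-variation for $p>\gamma/\beta$ if its probability of moving a distance at least $a$ in time at most $h$ is bounded by $Kh^\beta/a^\gamma$ for small $a$. A short proof is given here. It combines a pathwise inequality between consecutive dyadic grids with one moment estimate, and it uses the Markov property only at fixed times.

**1. Introduction.** Fix $T>0$ and a complete separable metric space $(X,\rho)$. Throughout, $\xi_t$, $t\in[0,T]$, is an $X$-valued Markov process with transition function $P_{s,t}(x,dy)$, and $\mathcal F_t:=\sigma(\xi_s, s\le t)$. For $h\in[0,T]$ and $a>0$, put

$$\alpha(h,a):=\sup\{P_{s,t}(x,\{y:\rho(x,y)\ge a\}) : x\in X,\ 0\le s\le t\le (s+h)\wedge T\}.$$

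The Markov property will enter only through the inequality

$$P(\rho(\xi_t,\xi_{t+h})\ge a\mid\mathcal F_t)\le\alpha(h,a)\quad\text{a.s.},\qquad 0\le t\le t+h\le T. \tag{1.1}$$

For $p>0$, the $p$-variation $v_p(f)$ of a path $f:[0,T]\to X$ is the supremum of $\sum_{i=1}^k\rho(f(t_{i-1}),f(t_i))^p$ over all partitions $0=t_0<\dots<t_k=T$.

Kinney (1953) obtained càdlàg versions from the decay of $\alpha$, and Manstavičius (2004) showed that a power bound on $\alpha$ controls their $p$-variation. His proof counts the oscillations of each size by means of stopping times. It uses an Ottaviani-type inequality, the strong Markov property and estimates for the incomplete gamma function. Chevyrev (2018), Section 4.1, gave the simplest proof known to us, as part of a more general tightness criterion. He replaced the gamma function estimates by a comparison with the negative binomial distribution, and kept the oscillation counts, the stopping times, a maximal inequality and the strong Markov property. None of these tools is needed below.

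The hypothesis is that of Manstavičius (2004).

DEFINITION 1.1. For $\beta\ge1$ and $\gamma>0$, the class $\mathcal M(\beta,\gamma)$ consists of the Markov processes for which, with some constants $K,a_0>0$,

$$\alpha(h,a)\le Kh^\beta a^{-\gamma},\qquad h\in[0,T],\ a\in(0,a_0]. \tag{1.2}$$

We prove the following.

THEOREM 1.2. *Every Markov process $\xi_t$, $t\in[0,T]$, of class $\mathcal M(\beta,\gamma)$ has a càdlàg version. For this version and every $p>\gamma/\beta$, $v_p(\xi)<\infty$ almost surely.*

REMARK 1.3. This contains Theorem 1.3 of Manstavičius (2004), which concerns the càdlàg version and assumes in addition that $\xi_t$ is strong Markov. Exponents $p<1$ are included. The symmetric stable processes in Section 4 of that paper show that $p=\gamma/\beta$ cannot be allowed.

The usual bound for $p$-variation in terms of dyadic increments fails for processes with jumps, even for the Poisson process [see Friz and Shekhar (2017)], because a jump is counted again on every dyadic level. We show that, when an interval is halved, only the *smaller* of the two new increments has to be counted. An isolated jump then costs nothing, and the Markov property makes it unlikely that both increments are large.

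Two ideas are borrowed. The minimum of two adjacent increments goes back to Chentsov (1956). Moving a dyadic point to the neighbor at which the path has the closer value is the device in the proof of Theorem 10.3 of Billingsley (1999), where it gives a maximal inequality. Our observation is that the same move controls $p$-variation, and with the sharp exponent.

Section 2 contains two lemmas, and Section 3 deduces the theorem from them. Section 4, which the proof does not use, gives two extensions.

**2. Dyadic grids and related results.** Fix $p>\gamma/\beta$ and set

$$q:=p\vee1,\qquad d:=(\rho\wedge a_0)^{p/q}.$$

Since $p/q\le1$, $d$ is a metric on $X$, and $d^q=(\rho\wedge a_0)^p$. For $n\ge0$, let $h_n:=2^{-n}T$ and $D_n:=\{jh_n:0\le j\le 2^n\}$, and define

$$V_n:=\max\Bigg\{\Bigg(\sum_{i=1}^k d(\xi_{t_{i-1}},\xi_{t_i})^q\Bigg)^{1/q}: t_0<\dots<t_k\text{ in }D_n\Bigg\}.$$

The maximum is unchanged if we allow $t_0\le\dots\le t_k$, since repeated points contribute zero. Clearly $V_n$ is nondecreasing in $n$.

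For $n\ge1$, each of the $2^{n-1}$ points $t\in D_n\setminus D_{n-1}$ has two neighbors $t\pm h_n\in D_{n-1}$. Put

$$m_t:=d(\xi_{t-h_n},\xi_t)\wedge d(\xi_t,\xi_{t+h_n}),\qquad S_n:=\sum_{t\in D_n\setminus D_{n-1}}m_t^q.$$

The first lemma holds for every path and involves no probability.

LEMMA 2.1. *For every $n\ge1$, $V_n\le V_{n-1}+2S_n^{1/q}$.*

PROOF. Define $\pi:D_n\to D_{n-1}$ as follows. If $t\in D_{n-1}$, let $\pi(t)=t$. Otherwise let $\pi(t)$ be a neighbor $t\pm h_n$ with $d(\xi_t,\xi_{\pi(t)})=m_t$. The map $\pi$ is nondecreasing, because of two consecutive points of $D_n$ one stays fixed and the other moves by exactly $h_n$, so they cannot cross.

Take $t_0<\dots<t_k$ in $D_n$ and write $e_i:=d(\xi_{t_i},\xi_{\pi(t_i)})$. By the triangle inequality,

$$d(\xi_{t_{i-1}},\xi_{t_i})\le e_{i-1}+d(\xi_{\pi(t_{i-1})},\xi_{\pi(t_i)})+e_i,\qquad i=1,\dots,k.$$

The middle terms have $\ell^q$-norm at most $V_{n-1}$, since $\pi(t_0)\le\dots\le\pi(t_k)$ lie in $D_{n-1}$. Also $\sum_{i=0}^ke_i^q\le S_n$, since the $t_i$ are distinct. Minkowski's inequality finishes the proof. □

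The second lemma is the only probabilistic estimate.

LEMMA 2.2. *There are constants $C,\varepsilon>0$ such that $ES_n\le C2^{-n\varepsilon}$ for all $n\ge1$.*

PROOF. Since $\beta\ge1$ and $p>\gamma/\beta$, we can choose $\theta$ with

$$1/\beta<\theta<2\wedge(p/\gamma).$$

Let $t\in D_n\setminus D_{n-1}$ and $a\in(0,a_0]$. The event $\{m_t^q\ge a^p\}$ occurs exactly when both $\rho(\xi_{t-h_n},\xi_t)\ge a$ and $\rho(\xi_t,\xi_{t+h_n})\ge a$. Apply (1.1) at time $t$ and then at time $t-h_n$. Using $\alpha\le1$ and (1.2), we get

$$P(m_t^q\ge a^p)\le\alpha(h_n,a)^2\le\alpha(h_n,a)^\theta\le K^\theta h_n^{\beta\theta}a^{-\gamma\theta}. \tag{2.1}$$

As $m_t^q\le a_0^p$ and $\gamma\theta<p$,

$$Em_t^q=\int_0^{a_0}pa^{p-1}P(m_t^q\ge a^p)\,da\le\frac{pK^\theta a_0^{p-\gamma\theta}}{p-\gamma\theta}\,h_n^{\beta\theta}.$$

Summing over the $2^{n-1}$ points $t$ gives the claim with $\varepsilon=\beta\theta-1>0$. □

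**3. Proof of Theorem 1.2.** Let $V:=\lim_nV_n$. By the two lemmas and Jensen's inequality,

$$EV\le EV_0+2\sum_{n\ge1}(ES_n)^{1/q}\le a_0^{p/q}+2C^{1/q}\sum_{n\ge1}2^{-n\varepsilon/q}<\infty.$$

Hence $V<\infty$ almost surely. Passing to another version of $\xi_t$ changes $V$ only on a null set, because $D:=\bigcup_nD_n$ is countable.

Suppose that $\xi_t$ is càdlàg. Given a partition $0=t_0<\dots<t_k=T$, let $t_i^n$ be the smallest point of $D_n$ with $t_i^n\ge t_i$. Then $t_0^n\le\dots\le t_k^n$, and $t_i^n\downarrow t_i$ as $n\to\infty$. By right-continuity,

$$\sum_{i=1}^k\big(\rho(\xi_{t_{i-1}},\xi_{t_i})\wedge a_0\big)^p=\lim_{n\to\infty}\sum_{i=1}^kd(\xi_{t_{i-1}^n},\xi_{t_i^n})^q\le V^q.$$

The range of a càdlàg path on $[0,T]$ has finite $\rho$-diameter $R$, and on this range $\rho\le(1\vee R/a_0)(\rho\wedge a_0)$. Therefore

$$v_p(\xi)\le(1\vee R/a_0)^p\,V^q<\infty\qquad\text{a.s.}$$

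It remains to show that a càdlàg version exists. This is due to Kinney (1953), but it also follows from $V<\infty$ by the standard argument. On $\{V<\infty\}$, the sequence $(\xi_{s_j})$ is $\rho$-Cauchy for every monotone sequence $(s_j)$ in $D$. Otherwise infinitely many nonoverlapping intervals with endpoints in $D$ would carry increments larger than a fixed positive number, forcing $V=\infty$. Since $X$ is complete, the path has one-sided limits along $D$ everywhere.

Let $\tilde\xi_t$ be the right limit along $D$ for $t<T$, and let $\tilde\xi_T:=\xi_T$. On the null set $\{V=\infty\}$, take a constant path. Then $\tilde\xi$ is càdlàg. By (1.1) and (1.2), $\xi_s\to\xi_t$ in probability as $s\downarrow t$, so $\tilde\xi_t=\xi_t$ almost surely for each $t$. □

**4. Extensions.** Manstavičius (2005) relaxed the restriction $\beta\ge1$, and for strong Markov processes the criterion of Chevyrev (2018) removes it. Lemma 2.1 reaches this range too, if Lemma 2.2 is replaced by a bootstrap.

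PROPOSITION 4.1. *The conclusions of Theorem 1.2 hold for every Markov process satisfying (1.2) with $\beta>0$ and $\gamma>0$.*

PROOF. By Section 3, it is enough to show that $V<\infty$ almost surely. Choose $\lambda$ with $1/p<\lambda<\beta/\gamma$, and put $\delta_n:=a_02^{-n\lambda}$. For $t\in D_n\setminus D_{n-1}$,

$$m_t^q\le\delta_n^p+d(\xi_{t-h_n},\xi_t)^q\,\mathbf 1_{\{\rho(\xi_t,\xi_{t+h_n})\ge\delta_n\}}.$$

Take expectations using (1.1), and sum over $t$. The intervals $[t-h_n,t]$ do not overlap, so

$$ES_n\le2^n\delta_n^p+\alpha(h_n,\delta_n)\,EV_n^q.$$

Both coefficients decay geometrically:

$$2^n\delta_n^p=a_0^p2^{-n(\lambda p-1)},\qquad\alpha(h_n,\delta_n)\le KT^\beta a_0^{-\gamma}2^{-n(\beta-\lambda\gamma)}.$$

Thus $\varepsilon_n:=2\big(2^n\delta_n^p\vee\alpha(h_n,\delta_n)\big)^{1/q}$ is summable. The numbers $w_n:=(EV_n^q)^{1/q}$ are nondecreasing, and they are finite because $d$ is bounded. Lemma 2.1 and Minkowski's inequality in $L^q$ give

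$$w_n\le w_{n-1}+\varepsilon_n(1+w_n).$$

Choose $n_0$ with $\sum_{n>n_0}\varepsilon_n\le1/2$. For $N>n_0$, summation yields $w_N\le w_{n_0}+(1+w_N)/2$, that is, $w_N\le2w_{n_0}+1$. By monotone convergence, $EV^q<\infty$. □

The proof of Theorem 1.2 also applies to processes that are not Markov but satisfy a condition of Chentsov's type.

PROPOSITION 4.2. *Let $\xi_t$, $t\in[0,T]$, be any càdlàg process in $X$. Suppose that there are $b>1$ and $c,K,a_0>0$ such that*

$$P\big(\rho(\xi_{t-h},\xi_t)\wedge\rho(\xi_t,\xi_{t+h})\ge a\big)\le Kh^ba^{-c}$$

*whenever $0\le t-h\le t+h\le T$ and $a\in(0,a_0]$. Then $v_p(\xi)<\infty$ almost surely for every $p>c/b$.*

PROOF. Choose $\theta$ with $1/b<\theta<1\wedge(p/c)$. A probability is at most its $\theta$th power, so $P(m_t^q\ge a^p)\le K^\theta h_n^{b\theta}a^{-c\theta}$. With this in place of (2.1), the proof of Lemma 2.2 and the first two paragraphs of Section 3 apply with $(b,c)$ in place of $(\beta,\gamma)$. □
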